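# The Borcea–Brändén theorem beyond circular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea and Brändén classified the linear operators that preserve non-vanishing of polynomials on a product of circular domains. We extend their classification to products of Lipschitz domains of any finite connectivity, and to products of arbitrary continua. For operators that annihilate no stable polynomial, we treat products of arbitrary domains. The main tool is a trace theorem that replaces Grace's apolarity theorem. For sectors, the criterion needs at most three parameters per variable, whatever the degree.

## 1. Introduction

### Notation

Let $V_\kappa$ be the space of complex polynomials in $z_1,\dots,z_n$ of degree at most $\kappa_i$ in $z_i$, where $\kappa_i\ge1$. We work on the Riemann sphere $\hat{\mathbb C}$. If a variable has degree bound $k$, evaluation at $\infty$ means taking the coefficient of its $k$-th power. This amounts to homogenizing in each variable, so zero sets are closed and Möbius changes of variable are allowed. A *disc* is a Möbius image of the open unit disc $\mathbb D$.

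A polynomial is *$A$-stable* if it has no zero in $A$. Fix $A=A_1\times\dots\times A_n\subset\hat{\mathbb C}^n$ and a nonempty set $X\subset\mathbb C^m$. A linear map $T:V_\kappa\to\mathbb C[x_1,\dots,x_m]$ is a *preserver* if $Tf$ is $X$-stable or zero for every $A$-stable $f$. It is a *strong preserver* if $Tf$ is always $X$-stable. For sets $S_1,\dots,S_n$ we write $S^\kappa=\prod_i S_i^{\kappa_i}$.

### Previous results

Borcea and Brändén [2, 3] classified preservers when the $A_i$ are discs. With $U_i=\hat{\mathbb C}\setminus\overline{A_i}$, their theorem says that an operator of rank at least two is a preserver if and only if its symbol $T[\prod_i(z_i-w_i)^{\kappa_i}]$ has no zero in $X\times\prod_iU_i$.

Melamud [7] treated closed discs in one variable. Leake [6] classified strong preservers for products of open or of closed discs, with general target sets, and also considered discs with part of their boundary.

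For non-circular sets, the classifications I know of are univariate:

- Lines and circles are treated in [1].
- Brändén and Chasse [4] treated polynomials with zeros in a strip. They list the convex sector as open.
- Gibson and Lamoureux [5] explicitly described the preservers on all of $\mathbb C[z]$ for bounded sets with interior.
- Leake [6] treated zeros in an interval or ray, for operators that also preserve real-rootedness. He lists the general case as open.

### New results

We use the *polarized symbol*
$$G_T(x;w)=T\Big[\prod_{i=1}^n\prod_{j=1}^{\kappa_i}(z_i-w_{ij})\Big](x).$$
It is multiaffine in $w$ and symmetric in each block $(w_{ij})_j$.

Call a nonempty proper subset of $\hat{\mathbb C}$ *admissible* if it or its complement is connected. Call a nonempty proper open subset *Lipschitz* if it is bounded by finitely many disjoint Jordan curves and, near each boundary point, it is the region above a Lipschitz graph in some Möbius coordinate. Discs, sectors, polygons, annuli and bounded convex domains are Lipschitz.

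**Theorem 1.** *Let $A_1,\dots,A_n$ be admissible, and either all open or all closed in $\hat{\mathbb C}$. Put $B_i=\hat{\mathbb C}\setminus A_i$. Then $T$ is a strong preserver if and only if $G_T$ has no zero in $X\times B^\kappa$.*

Equivalently, a linear functional that annihilates some $A$-stable polynomial also annihilates an $A$-stable product of univariate polynomials. The content is in the case $n\ge2$, where stable polynomials need not factor.

**Theorem 2.** *Suppose that either*

1. *all $A_i$ are connected Lipschitz open sets and $X$ is open, or*
2. *all $A_i$ are closed and admissible.*

*Put $U_i=\hat{\mathbb C}\setminus\overline{A_i}$. Then $T$ is a preserver if and only if one of the following holds:*

- *(a) $Tf=\alpha(f)P$ for a linear functional $\alpha$ and an $X$-stable polynomial $P$;*
- *(b) $G_T$ has no zero in $X\times U^\kappa$.*

This solves Problem 1 of [2] over $\mathbb C$ for these sets. If $A\subset\mathbb C^n$, it also answers Problem 2: an operator of rank at least two on $\mathbb C[z_1,\dots,z_n]$ is a preserver exactly when its restrictions satisfy (b) for all sufficiently large $\kappa$.

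The number of symbol variables can often be bounded independently of the degree. Let $c(U)$ be the least $c$ such that, for all $d$, every symmetric multiaffine polynomial with a zero in $U^d$ has a zero there with at most $c$ distinct coordinates. In (b) it suffices to test points whose $i$-th block has at most $c(U_i)$ distinct entries. The Grace–Walsh–Szegő theorem states that $c(U)=1$ for discs, so Theorem 2 contains the Borcea–Brändén theorem.

**Theorem 3.**

1. *$c(U\cup U')\le c(U)+c(U')$.*
2. *$c(U)\le3$ for an open sector of angle less than $\pi$, and $c(U)\le k+1$ for a bounded open convex $k$-gon.*
3. *Let $A\subset\hat{\mathbb C}$ be a connected Lipschitz open set that is not a disc, let $U=\hat{\mathbb C}\setminus\overline A$, $X=\mathbb D$ and $d\ge2$. Then some $T:V_d\to\mathbb C[x]$ is not a preserver although $T[(z-w)^d]$ has no zero in $X\times U$.*

Thus the unpolarized symbol works only for discs. A sector of angle greater than $\pi$ is a union of two half-planes, so Theorems 2 and 3 give the following.

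**Corollary 4.** *Let $A_i$ be open sectors of angles $\alpha_i\in(0,2\pi)$, let $X$ be open, and let $T$ have rank at least two. Then $T$ is a preserver if and only if*
$$T\Big[\prod_i(z_i-u_i)^{a_i}(z_i-v_i)^{b_i}(z_i-w_i)^{c_i}\Big](x)\ne0$$
*whenever $x\in X$, $u_i,v_i,w_i\notin\overline{A_i}$ and $a_i+b_i+c_i=\kappa_i$. If $\alpha_i\le\pi$, only $c_i=0$ is needed.*

The case $n=1$, $\alpha_1>\pi$ is the problem of preserving zeros in a closed convex sector. Intervals and rays are treated in Section 6.

I make no claim about non-product sets, or about sets that are disconnected and have disconnected complement. For non-Lipschitz open sets other than those of Section 6, only strong preservers are classified.

## 2. The trace theorem and its consequences

Let $F(z;w_1,\dots,w_d)$ have degree at most $d$ in $z$ and be symmetric and multiaffine in $w$. There is a unique $M\in\operatorname{End}(V_d)$ with
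$$F(z;w)=M\Big[\prod_j(\,\cdot-w_j)\Big](z).$$
Put $\operatorname{tr}F=\operatorname{tr}M$. The homogenization of $z-w$ is $SL_2$-invariant. Hence applying one Möbius map to all the variables conjugates $M$ and preserves the trace.

**Theorem 5.** *Let $\Omega$ be a Lipschitz open set, $K=\hat{\mathbb C}\setminus\Omega$ and $U=\operatorname{int}K$.*

- *(a) If $\Omega$ or $K$ is connected and $F$ has no zero in $\overline\Omega\times K^d$, then $\operatorname{tr}F\ne0$.*
- *(b) Let $\Omega$ be connected. Let $F_y$ depend polynomially on $y\in\mathbb C$ and have no zero in $\Omega\times U^d$ for $|y|<1$. If $\operatorname{tr}F_0=0$, then $\operatorname{tr}F_y\equiv0$.*

For $d=1$, part (a) is essentially the involution argument in the Asano–Ruelle lemma [9]. Contracting one variable at a time also follows Asano and Ruelle.

We repeatedly use Hurwitz's theorem: on a connected open set, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero.

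Let $\operatorname{tr}_i$ denote the trace in the variables $(z_i;w_{i1},\dots,w_{i\kappa_i})$. Then
$$(Tf)(x)=\operatorname{tr}_n\cdots\operatorname{tr}_1\big(f(z)\,G_T(x;w)\big).\tag{1}$$
Indeed, both sides are bilinear in $f$ and the functional $\lambda(g)=(Tg)(x)$. When both are tensor products, (1) follows because the map $g\mapsto\lambda_i(g)f_i$ has trace $\lambda_i(f_i)$.

**Proof of Theorem 1.** Necessity holds because $\prod(z_i-w_{ij})$ is $A$-stable for $w\in B^\kappa$.

For sufficiency, fix $x\in X$ and an $A$-stable $f$. Either all $A_i$ or all $B_i$ are compact, and the others are open. So there are open proper subsets $A_i'\supset A_i$ and $B_i'\supset B_i$ of $\hat{\mathbb C}$ such that $f(z)G_T(x;w)$ has no zero in $\prod_i\big(A_i'\times (B_i')^{\kappa_i}\big)$.

Suppose $A_i$ is connected. The compact set $\hat{\mathbb C}\setminus B_i'\subset A_i$ lies in one component of $A_i'$, hence in a connected compact set $C\subset A_i'$. Take a smooth function with compact support in $A_i'$ that equals $1$ on $C$, and a regular value in $(0,1)$. Let $\Omega_i$ be the component of the corresponding open superlevel set that contains $C$. If instead $B_i$ is connected, exchange the roles of the two sets and let $\Omega_i$ be the exterior of the resulting domain.

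In both cases $\Omega_i$ is Lipschitz, $\overline{\Omega_i}\subset A_i'$, $\hat{\mathbb C}\setminus\Omega_i\subset B_i'$, and $\Omega_i$ or its complement is connected. Apply Theorem 5(a) successively to the traces in (1), each time fixing the remaining variables. This gives $(Tf)(x)\ne0$. ∎

**Proof of Theorem 2.** Necessity is proved as in [3]. Let $T$ be a preserver with $G_T(x;w)=0$ for some $(x,w)\in X\times U^\kappa$. The polynomial $g=\prod(z_i-w_{ij})$ has no zero on the compact set $\overline A$, and so $Tg=0$. For any $h$ and small $\varepsilon$, the polynomial $g+\varepsilon h$ is $A$-stable. Hence $Th$ is $X$-stable or zero. Evaluation at $x$ is therefore injective on the range of $T$, which gives (a).

Condition (a) is clearly sufficient. In case 2, condition (b) is sufficient by Theorem 1.

In case 1, assume (b) and let $f$ be $A$-stable. Put $H_0=fG_T$ and $H_i=\operatorname{tr}_iH_{i-1}$. We show by induction that $H_i$ is identically zero or has no zero in the open set
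$$Y_i=X\times\prod_{k>i}\big(A_k\times U_k^{\kappa_k}\big).$$
This holds for $i=0$. Suppose $H_i\not\equiv0$ vanishes at a point of $Y_i$. By induction, $H_{i-1}$ has no zero in $Y_{i-1}$. In affine coordinates around the point, choose a complex line through it on which $H_i\not\equiv0$. Restricting the parameters of $H_{i-1}$ to this line, suitably scaled, contradicts Theorem 5(b). Finally, $H_n=Tf$ by (1). ∎

## 3. Proof of Theorem 5 for connected $\Omega$

The idea is to find a Lagrange basis of $V_d$ in which all diagonal entries of $M$ have the same argument.

Assume $\infty\in\Omega$ and put $\Gamma=\partial\Omega=\partial U$. Then $K$ is a disjoint union of closed Jordan domains $K_1,\dots,K_r\subset\mathbb C$. Throughout this section, $F$ has no zero in $\Omega\times U^d$. A subscript $-i$ on a tuple means that its $i$-th entry is omitted.

For $w\in U^d$, the polynomial $F(\cdot;w)$ has degree $d$ and all its zeros lie in $K$. Let $\mu_s(s_1,\dots,s_d)$ be the number of its zeros in $K_s$ when $w_j\in\operatorname{int}K_{s_j}$ for all $j$. This is well defined by continuity, and symmetric in $s_1,\dots,s_d$.

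For $w'\in U^{d-1}$, write $F(z;w_1,w')=p(z)-w_1q(z)$ and put $R_{w'}=p/q$, allowing the constant $\infty$. This map sends $\Omega$ into $\hat{\mathbb C}\setminus U=\overline\Omega$. If it is nonconstant, it is open and so sends $\Omega$ into $\Omega$. Call $F$ *exceptional* if some $R_{w'}$ is nonconstant and maps $\Gamma$ into $\Gamma$.

### 3.1 Choosing components

**Lemma 6.** *If $F$ is not exceptional, there are $s_0,\dots,s_d\in\{1,\dots,r\}$ such that*
$$\mu_{s_i}(s_{-i})=\#\{j\ge1:s_j=s_i\}\qquad(i=1,\dots,d).$$

*Proof.* This is trivial for $r=1$, so let $r\ge2$. Lengths refer to the hyperbolic metric of $\Omega$. For a piecewise smooth closed curve $\gamma$ in $\Omega\setminus\{\infty\}$, let $\iota_\gamma(s)$ be its winding number about $K_s$. Let $\mathcal A(\ell)\subset\mathbb R^r$ be the span of the constant functions and all $\iota_\gamma$ with $\gamma$ of length less than $\ell$.

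*Step 1: $\mathcal A(\ell)$ is closed under pointwise multiplication.* We use the uncrossing argument familiar from minimum cuts. Approximate curves by polygons in general position and split them at self-crossings. This shows that $\mathcal A(\ell)$ is spanned by the constants and the functions $1_P$, where $P$ is the interior of a simple polygon in $\Omega$ of length less than $\ell$. Here $1_P(s)$ indicates whether $K_s\subset P$.

Take two such regions $P,Q$, perturbed into general position. The boundaries of $P\cap Q$ and $P\cup Q$ have total length less than $2\ell$. One of them therefore has length less than $\ell$, so $1_{P\cap Q}$ or $1_{P\cup Q}$ lies in $\mathcal A(\ell)$. Their sum is $1_P+1_Q$. Hence $1_P1_Q=1_{P\cap Q}\in\mathcal A(\ell)$.

*Step 2: contraction.* Choose $L$ with $\mathcal A(L)=\mathbb R^r$. The hyperbolic metric is complete and its density tends to infinity at $\Gamma$. So a curve of length less than $L$ passing very near $\Gamma$ has small Euclidean diameter, and has $\iota_\gamma=0$. Thus all curves of length less than $L$ with nonconstant $\iota_\gamma$ lie in one compact set $C\subset\Omega$. Very short curves in $C$ lie in discs contained in $\Omega$, so $\mathcal A(\ell)$ consists of constants for small $\ell$.

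Fix one point $w'$ in each component of $U^{d-1}$. If $R=R_{w'}$ is nonconstant, it maps some point of $\Gamma$ into $\Omega$, and its hyperbolic derivative tends to zero at that point. So $R$ is not a local isometry, and by the Schwarz–Pick lemma it contracts strictly at every point. Choose $\theta\in(0,1)$ bounding the hyperbolic derivatives of these finitely many maps on $C$.

We claim that for $\ell\le L$ and $u\in\mathcal A(\ell)$,
$$\sum_su(s)\,\mu_s(s_1,\dots,s_d)\ \text{ lies in }\mathcal A(\theta\ell)\text{ as a function of each single }s_j.\tag{2}$$
By symmetry take $j=1$, and let $w'$ be the chosen point for $s_2,\dots,s_d$. If $u$ or $R=R_{w'}$ is constant, the sum is independent of $s_1$. Otherwise it suffices to take $u=\iota_\gamma$ nonconstant, where $\gamma$ has length less than $\ell$ and avoids the poles of $R$. For $a,b\in U$,
$$\frac{F(z;a,w')}{F(z;b,w')}=\frac{R(z)-a}{R(z)-b}.$$
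By the argument principle along $\gamma$, the sum in (2) equals $\iota_{R\circ\gamma}(s_1)$ plus a constant. Since $\gamma\subset C$, the curve $R\circ\gamma$ has length less than $\theta\ell$. This proves (2).

*Step 3: refinement.* A unital subalgebra of $\mathbb R^r$ consists of the functions constant on the blocks of a partition. For large $N$, the chain $\mathcal A(\theta^NL)\subset\dots\subset\mathcal A(L)$ therefore gives successively finer partitions $\Pi_0,\dots,\Pi_N$, running from a single block to singletons. Put $\mu_S=\sum_{s\in S}\mu_s$. By (2), for $S\in\Pi_{l+1}$, the value of $\mu_S$ depends only on the $\Pi_l$-blocks of its arguments.

Fix $s_0$. By induction on $l$ we find $s_1,\dots,s_d$ such that
$$\mu_S(s_{-i})=|I_S|\quad\text{for all }S\in\Pi_l\text{ and }i\in I_S,\qquad\text{where } I_S=\{j\ge1:s_j\in S\}.\tag{3}$$
For $l=0$ any choice works. Assume (3), and take $S\in\Pi_l$ with $I_S\neq\emptyset$. For each block $S'\subset S$ of $\Pi_{l+1}$, the number $m_{S'}=\mu_{S'}(s_{-i})$ is the same for all $i\in I_S$, by symmetry. It does not change when labels move within their $\Pi_l$-blocks. By (3), these numbers sum to $|I_S|$.

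Move the labels indexed by $I_S$ within $S$ so that exactly $m_{S'}$ of them lie in each $S'$. Doing this for every $S$ gives (3) at level $l+1$. Level $N$ is the lemma. ∎

### 3.2 Aligning the diagonal entries

**Lemma 7.** *There is a rational function $v$ without poles on $\Gamma$ such that $\varphi_\varepsilon(z)=z+\varepsilon v(z)$ maps $\Gamma$ into $\Omega$ for all small $\varepsilon>0$.*

*Proof.* The Lipschitz condition gives a finite open cover $\{O_k\}$ of $\Gamma$, unit vectors $u_k$ and $\eta>0$ such that
$$z+t(u_k+\xi)\in\Omega\quad\text{for }z\in\overline\Omega\cap O_k,\ 0<t<\eta,\ |\xi|<\eta.$$
Let $\chi_k$ be a partition of unity on $\Gamma$ with compact supports in the $O_k$. By the Hartogs–Rosenthal theorem, every continuous function on a compact set of area zero is a uniform limit of rational functions with poles off the set. Choose $v$ so that $\xi=v-\sum\chi_ku_k$ satisfies $|\xi|<\eta$ on $\Gamma$.

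Then $\varepsilon v(z)=\sum_k\varepsilon\chi_k(z)(u_k+\xi(z))$. Add the nonzero terms to $z$ one at a time. For small $\varepsilon$, uniformly in $z\in\Gamma$, each step starts in $\overline\Omega\cap O_k$ and so ends in $\Omega$. ∎

**Lemma 8.** *Let $F$ be non-exceptional and let $\varepsilon>0$ be small. There are distinct $a_0,\dots,a_d\in U$, arbitrarily close to $\Gamma$, with $\varphi_\varepsilon(a_i)\in\Omega$, such that the numbers*
$$t_i=\frac{F(\varphi_\varepsilon(a_i);a_{-i})}{\prod_{j\ne i}(a_i-a_j)}\qquad(i=0,\dots,d)$$
*are nonzero and have the same argument. If $F$ has no zero in $\overline\Omega\times K^d$, the conclusion about the $t_i$ also holds for $\varepsilon=0$.*

*Proof.* Take the labels of Lemma 6. Let $\psi_s:\overline{\mathbb D}\to K_s$ be Riemann maps, extended to homeomorphisms by Carathéodory's theorem. Choose radii $1>\rho_0>\dots>\rho_d$ close to $1$. For $\zeta$ in the torus $\mathbb T^d$, put
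$$a_0=\psi_{s_0}(\rho_0),\qquad a_i=\psi_{s_i}(\rho_i\zeta_i)\quad(i\ge1).$$

Let $Z\subset K$ be the set of all zeros of the polynomials $F(\cdot;w)$ with $w\in U^d$. The points $\varphi_\varepsilon(a_i)$ avoid $Z$. For $i\ge1$, as $\zeta_i$ makes one turn, $\varphi_\varepsilon(a_i)$ winds once about $Z\cap K_{s_i}$ and zero times about the rest of $Z$. These two facts hold for the following reasons.

- If $\varepsilon>0$, then $\varphi_\varepsilon(\partial K_s)$ lies in $\Omega$ and is homotopic to $\partial K_s$ in $\mathbb C\setminus U$. Our curves are uniformly close to these curves.
- If $\varepsilon=0$, then $Z$ lies in a compact subset of $U$.

Each $t_i$ is therefore continuous and nonzero on $\mathbb T^d$. Let $W_{ij}$ be its winding number about $0$ as $\zeta_j$ makes one turn.

If $j\ne i$, the numerator of $t_i$ is an affine function of $a_j$ with no zero in $\operatorname{int}K_{s_j}$, so it contributes nothing. The denominator winds once if $s_i=s_j$ and $i>j$, and otherwise not at all. Hence $W_{ij}=0$ for $i<j$. In particular $W_{0j}=0$ for all $j$.

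If $j=i$, the argument principle and Lemma 6 give
$$W_{ii}=\mu_{s_i}(s_{-i})-\#\{j>i:s_j=s_i\}=\#\{1\le j\le i:s_j=s_i\}\ge1.$$

The map $\mathbb T^d\to\mathbb T^d$ given by the arguments of $t_1/t_0,\dots,t_d/t_0$ thus has degree $\det(W_{ij})_{i,j\ge1}=\prod_iW_{ii}\ne0$. It is therefore surjective, and at some point all these ratios are positive. ∎

### 3.3 Part (a)

Here $R_{w'}(\Gamma)\cap K=\emptyset$ for every $w'$, so $F$ is not exceptional. Apply Lemma 8 with $\varepsilon=0$. The polynomials $L_i=\prod_{j\ne i}(z-a_j)$ form a basis of $V_d$, with dual basis $g\mapsto g(a_i)/L_i(a_i)$. Hence
$$\operatorname{tr}M=\sum_i\frac{(ML_i)(a_i)}{L_i(a_i)}=\sum_it_i\ne0.\qquad∎$$

### 3.4 Part (b)

*Suppose $F_0$ is exceptional*, and write the corresponding map as $R=R_{w'}=p/q$ in lowest terms. For $z\in\Gamma$, the point $(z,R(z))$ is a limit of points of $\Omega\times U$. So the polynomial
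$$(y,w'')\mapsto F_y(z;R(z),w'')$$
is a limit of functions without zeros in $\mathbb D\times U^{d-1}$. It vanishes at $(0,w')$, so it vanishes identically by Hurwitz's theorem.

Since $\Gamma$ is infinite, the irreducible polynomial $p(z)-w_1q(z)$ divides $F_y(z;w)$. By symmetry, so does $\prod_j(p(z)-w_jq(z))$. This product has degree at least $d$ in $z$ and degree one in each $w_j$, so the quotient depends only on $y$. Thus $F_y$ is a scalar multiple of $F_0$, and (b) follows.

*Suppose $F_0$ is not exceptional.* Fix a compact neighbourhood $Q\subset\mathbb C$ of $\Gamma$ containing no pole of $v$. For each small $\varepsilon>0$, choose $a_0,\dots,a_d\in Q$ by applying Lemma 8 to $F_0$. Put
$$t_i(y)=\frac{F_y(\varphi_\varepsilon(a_i);a_{-i})}{L_i(a_i)},\qquad\tau_\varepsilon(y)=\sum_it_i(y).$$
Each $t_i(y)/t_i(0)$ is a product of at most $\deg_yF$ factors $1-y/y_k$ with $|y_k|\ge1$. It therefore has positive real part on a disc $|y|<\delta$, where $\delta$ is independent of $\varepsilon$. The $t_i(0)$ have a common argument, so $\tau_\varepsilon$ has no zero in this disc.

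Let $N_\varepsilon g\in V_d$ interpolate $g\circ\varphi_\varepsilon$ at $a_0,\dots,a_d$, and let $M_y$ be the operator corresponding to $F_y$. Computing in the basis $(L_i)$ gives $\tau_\varepsilon(y)=\operatorname{tr}(N_\varepsilon M_y)$.

Fix a cycle $\Sigma$ that winds once about $Q$ and zero times about the poles of $v$, and avoids both. With $\omega(z)=\prod_j(z-a_j)$, Hermite's interpolation formula reads
$$(N_\varepsilon g-g)(z)=\frac1{2\pi i}\int_\Sigma\frac{\omega(\xi)-\omega(z)}{(\xi-z)\,\omega(\xi)}\,\big(g(\varphi_\varepsilon(\xi))-g(\xi)\big)\,d\xi .$$
The coefficients of the right side are $O(\varepsilon)$, uniformly for nodes in $Q$. So $N_\varepsilon\to I$, and $\tau_\varepsilon(y)\to\operatorname{tr}F_y$ locally uniformly. Hurwitz's theorem on $|y|<\delta$ proves (b). ∎

## 4. Proof of Theorem 5(a) for connected $K$

Again assume $\infty\in\Omega$. Now $U$ is connected, and the components $\Omega_1,\dots,\Omega_r$ of $\Omega$ are Jordan domains with disjoint closures.

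For $(z,w')\in\overline{\Omega_s}\times K^{d-1}$, the function $w_1\mapsto F(z;w_1,w')$ has a unique zero in $\hat{\mathbb C}$. This zero lies in $\Omega$ and varies continuously, so it stays in one component $\Omega_{\beta(s)}$. We first show that $\beta$ has a fixed point.

Let $\mathcal S\subset\mathbb C^d$ be the bounded domain of monic polynomials of degree $d$ with all zeros in $U$. Dividing $Mg$ by its leading coefficient defines a holomorphic map $\Phi$ from $\mathcal S$ into a compact subset of $\mathcal S$. By the Earle–Hamilton theorem, the iterates of such a map converge to a fixed point. By Montel's theorem, the convergence is locally uniform.

Choose finite points $z_s\in\Omega_s$. For a loop $g=(g_t)$ in $\mathcal S$, let $\nu_s(g)$ be the winding number of $g_t(z_s)$ about $0$. Then
$$\nu_s(\Phi g)-\nu_{s'}(\Phi g)=\nu_{\beta(s)}(g)-\nu_{\beta(s')}(g).\tag{4}$$
If only one zero of $g_t$ moves, this follows from the definition of $\beta$. In general, following the zeros continuously lifts some multiple of $g$ to a loop in $U^d$. That loop is homotopic to a concatenation of loops moving one coordinate each. Both sides of (4) are additive and homotopy invariant, so (4) follows.

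For fixed $g$ and large $k$, the loop $\Phi^kg$ is contractible. Iterating (4) gives $\nu_{\beta^k(s)}(g)=\nu_{\beta^k(s')}(g)$. On the other hand, any two distinct $\nu_s$ differ on a loop in which one zero runs parallel to a suitable boundary curve. Using these finitely many loops, we see that $\beta^k$ is constant for large $k$. Its value $s$ is a fixed point of $\beta$.

Put $K'=\hat{\mathbb C}\setminus\Omega_s\supset K$. We show by induction on $j$ that $F$ has no zero in $\overline{\Omega_s}\times(K')^j\times K^{d-j}$. This holds for $j=0$. If it holds for some $j<d$, the unique zero of $F$ in the variable $w_{j+1}$ lies in $\Omega$. It depends continuously on the other variables, which range over a connected set. It lies in $\Omega_s$ when $w_1,\dots,w_j\in K$, hence always. This proves the statement for $j+1$.

For $j=d$, Section 3.3 applies to the connected set $\Omega_s$ and gives $\operatorname{tr}F\ne0$. ∎

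## 5. Proof of Theorem 3

**Part 1.** Split the coordinates of a zero into those in $U$ and the rest. Treat each group in turn, holding the other fixed.

**Part 2.** A Möbius map turns the sector into a bounded convex lens with $k=2$ vertices. So in both cases we may assume that $U\ni0$ is a bounded convex intersection of $k$ discs, with $k$ vertices and one side on each boundary circle.

Let $P$ be symmetric and multiaffine with a zero in $U^d$. Take the least $t\in[0,1)$ for which $P$ has a zero in $(t\overline U)^d$. If $t=0$ we are done. Otherwise put $V=tU=D_1\cap\dots\cap D_k$, where the $D_i$ are discs. Then $P$ has no zero in $V^d$. Call a zero $a\in\overline V^d$ *maximal* if as many of its coordinates as possible are vertices of $V$.

Let $a$ be maximal and suppose $a_1$ is not a vertex. Then $P(\cdot,a_2,\dots,a_d)\not\equiv0$, since otherwise $a_1$ could be moved to a vertex. By Hurwitz's theorem this function has no zero in $V$. So $a_1$ lies on an open side.

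Suppose $a_1\ne a_2$ are non-vertex coordinates, with $a_1\in\partial D_i$ and $a_2\in\partial D_j$. By the previous paragraph, the symmetric polynomial $P(u,v,a_3,\dots,a_d)$ does not factor as a function of $u$ times a function of $v$. Its zero set is therefore the graph of a Möbius involution $\sigma$, with $\sigma(a_1)=a_2$. By Hurwitz's theorem, $\sigma(V)\cap V=\emptyset$.

Near $a_1$, the sets $V$ and $\sigma(V)$ agree with $D_i$ and $\sigma(D_j)$. Two discs that are disjoint near a common boundary point are disjoint, as one sees by sending that point to $\infty$. So $D_i\cap\sigma(D_j)=\emptyset$. If $i\neq j$, this intersection would contain $a_2$. Hence $i=j$.

The disjoint discs $D_i$ and $\sigma(D_i)$ share two boundary points, so they are complementary. Thus $\sigma$ preserves $\partial D_i$ and reverses its orientation. We can therefore move $a_1$ and $a_2$ slightly towards each other along their side and still have a zero.

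In particular, all non-vertex coordinates of $a$ lie in a compact subarc $J$ of one open side. Identify $J$ with a real interval. Consider the zeros that have the same vertex coordinates as $a$ and all other coordinates in $J$. They form a compact set of maximal zeros. Choose one that minimizes first the difference between its largest and smallest $J$-coordinates, and then the number of coordinates equal to the largest.

If the difference were positive, moving a smallest and a largest coordinate towards each other would contradict this choice. So the non-vertex coordinates coincide, and there are at most $k+1$ distinct values.

**Part 3.** We first show that $U$ is non-convex in some Möbius coordinate with $\infty\notin U$. Suppose not, and send a point $a\in U$ to $\infty$. Then $\overline A$ is convex. Indeed, suppose a segment $[p,q]$ with $p,q\in\overline A$ contained a point $u\in U$. After sending $p$ to $\infty$, the point $q$ would lie between $u$ and $a$, contradicting the convexity of $U$.

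Now let $a$ tend to a point $b\in\partial U$. In a coordinate with $b=\infty$, both $U$ and its complement in $\mathbb C$ are convex. So $U$ is a half-plane and $A$ is a disc, a contradiction.

Work in a coordinate where $U\subset\mathbb C$ is non-convex. There are $a,b\in U$ with $q=(a+(d-1)b)/d\notin U$. Otherwise, iterating this averaging operation on equal small discs about any two points of $U$ would cover the segment between them. Since $A$ is dense in the complement of $U$, we may move $a$ slightly so that $q\in A$.

Define $T$ by
$$G_T(x;w)=\frac{w_1+\dots+w_d}{d}-q-\varepsilon x .$$
It has rank two. For small $\varepsilon>0$, the polynomial $T[(z-w)^d]=w-q-\varepsilon x$ has no zero in $\mathbb D\times U$. But $G_T(0;a,b,\dots,b)=0$, so $T$ is not a preserver by Theorem 2. ∎

## 6. Intervals and rays

Complements of intervals and rays are not Lipschitz, but a direct argument handles them. It adapts the extreme-point method of Riener and Schabert [8].

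**Proposition 9.** *Let $A_i=\hat{\mathbb C}\setminus J_i$, where $J_i$ is a closed circular arc with distinct endpoints $p_i,q_i$, such as a segment or a ray together with $\infty$. Then $T$ is a preserver if and only if it sends every polynomial*
$$\prod_i(z_i-p_i)^{a_i}(z_i-q_i)^{b_i}(z_i-u_i)^{c_i}(z_i-v_i)^{e_i},\qquad u_i,v_i\in J_i,\quad a_i+b_i+c_i+e_i=\kappa_i,$$
*to an $X$-stable polynomial or to zero. A factor $z_i-\infty$ is read as $1$.*

*Proof.* Necessity is clear. For sufficiency, assume $J_i=[-1,1]$.

Consider an irreducible polynomial involving at least two variables. On the smooth part of its zero set, every coordinate function is nonconstant and hence open. The preimages of the $J_i$ are therefore nowhere dense, so the polynomial has a zero in $A$. Thus every $A$-stable polynomial is a product of univariate ones. Treating these factors one at a time, we may assume $n=1$.

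Let $f$ be monic and $A$-stable, with $(Tf)(x)=0$ for some $x\in X$. We must show $Tf=0$. Let $E$ be the compact set of monic $g$ of degree $\kappa_1$ with all zeros in $[-1,1]$ and $(Tg)(x)=0$.

Suppose $g\in E$ has three distinct zeros in $(-1,1)$. Write $g=g_1g_2$, where $g_1$ is the monic cubic with these zeros. The equation $T(hg_2)(x)=0$ imposes at most two real linear conditions, so it has a real solution $h\ne0$ of degree at most two. Then $g\pm\varepsilon hg_2\in E$ for small $\varepsilon$.

Hence every extreme point $g$ of the convex hull of $E$ is a test polynomial. Since $(Tg)(x)=0$, the hypothesis gives $Tg=0$. As $f$ is a convex combination of these extreme points, $Tf=0$. ∎

## References

1. J. Borcea and P. Brändén, *Pólya–Schur master theorems for circular domains and their boundaries*, Ann. of Math. 170 (2009), 465–492.
2. J. Borcea and P. Brändén, *Lee–Yang problems and the geometry of multivariate polynomials*, Lett. Math. Phys. 86 (2008).
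3. J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs, I and II*, arXiv:0809.0401 and arXiv:0809.3087.
4. P. Brändén and M. Chasse, *Classification theorems for operators preserving zeros in a strip*, arXiv:1402.2795.
5. P. C. Gibson and M. P. Lamoureux, *Constructive solutions to Pólya–Schur problems*, arXiv:1108.0043.
6. J. Leake, *A representation theoretic explanation of the Borcea–Brändén characterization*, arXiv:1706.06168.
7. E. Melamud, *Linear operators on polynomials preserving roots in open circular domains*, arXiv:1111.2209.
8. C. Riener and R. Schabert, *Linear slices of hyperbolic polynomials and positivity of symmetric polynomial functions*, arXiv:2203.08727.
9. D. Ruelle, *Extension of the Lee–Yang circle theorem*, Phys. Rev. Lett. 26 (1971), 303–304; see also Lemma A1 of arXiv:0811.1327.
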